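\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Differential Equation for the Volume of AHE Metrics on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's formula for the renormalized volume $V$ of an asymptotically hyperbolic Einstein 4-manifold. The Chern-Gauss-Bonnet formula on a family of equidistant domains is read as a linear ordinary differential equation for their volume. Solving it gives both the volume expansion and the value of $V$. No Taylor expansion of the metric at infinity is used.
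\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction.}

For a compact oriented Riemannian 4-manifold $D$ with boundary, Chern's form of the Gauss-Bonnet theorem [7] is
\begin{equation}\label{cgb}
8\pi^2\chi(D)=\int_D\Bigl(|W|^2-\frac12|z|^2+\frac1{24}s^2\Bigr)+\int_{\partial D}\beta ,
\end{equation}
where
\begin{equation}\label{beta}
\beta=4\lambda_1\lambda_2\lambda_3+2(\lambda_1K_{23}+\lambda_2K_{13}+\lambda_3K_{12}).
\end{equation}
Here $W$ is the Weyl curvature, normed as an operator on 2-forms, $z$ is the trace-free Ricci curvature and $s$ is the scalar curvature. The $\lambda_i$ are the principal curvatures of $\partial D$, positive for a Euclidean ball, and $K_{ij}$ is the sectional curvature of $D$ on the plane of the $i$th and $j$th principal directions. By approximation, \eqref{cgb} holds when the metric and the boundary are $C^2$.

If $\Ric=-3g$, the bulk integrand is $|W|^2+6$, so that \eqref{cgb} computes the volume of $D$. This paper concerns what remains of that computation when $D$ exhausts a complete manifold of infinite volume.

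Let $M$ be the interior of a compact connected oriented 4-manifold $\bar M$, whose boundary is non-empty and possibly disconnected. Let $x$ be a smooth defining function, so that $x>0$ in $M$, while $x=0$ and $dx\ne0$ on $\partial M$. A metric $g$ on $M$ is \emph{asymptotically hyperbolic Einstein} (AHE) if $\Ric_g=-3g$ and $x^2g$ extends to a $C^3$ metric on $\bar M$. A defining function $\rho=e^ux$, with $u\in C^2(\bar M)$, is \emph{special}, or \emph{geodesic}, if $r=-\log\rho$ satisfies $|dr|_g=1$ near $\partial M$. Each metric in the conformal class induced on $\partial M$ determines such a function near $\partial M$, cf.\ \S1. Put
$$B(t)=\{r\le t\},\qquad S(t)=\{r=t\},\qquad v(t)=\vol B(t).$$
The \emph{renormalized volume} $V$ is the constant term in the expansion of $v(t)$ as $t\to\infty$, cf.\ [10]. We prove the following theorem of Anderson [3, Theorem 0.1], together with the existence of that expansion.

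\begin{theorem}\label{main}
Let $(M,g)$ be an AHE 4-manifold and $\rho$ any special defining function. Then $W\in L^2$, and there are constants $v_0,v_1,V$ such that
\begin{equation}\label{exp}
v(t)=v_0e^{3t}+v_1e^t+V+O(e^{-t}).
\end{equation}
The constant $V$ satisfies
\begin{equation}\label{anderson}
\frac1{8\pi^2}\int_M|W|^2=\chi(M)-\frac3{4\pi^2}V ,
\end{equation}
and so does not depend on $\rho$. Moreover, the boundary term in \eqref{cgb} renormalizes the volume:
\begin{equation}\label{ren}
V=\lim_{t\to\infty}\Bigl(\vol B(t)+\frac16\int_{S(t)}\beta\Bigr).
\end{equation}
\end{theorem}

The proof rests on one observation. Up to a negligible error, $\beta=2H-8$ on $S(t)$, where $H$ is the mean curvature. The integrals of $1$ and $H$ over $S(t)$ are $v'$ and $v''$, and so \eqref{cgb} becomes
\begin{equation}\label{ode}
v''-4v'+3v=4\pi^2\chi(M)-\frac12\int_M|W|^2+O(e^{-t}).
\end{equation}
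The homogeneous solutions $e^{3t}$ and $e^t$ are the divergent terms in \eqref{exp}, and the constant on the right is $3V$.

Several proofs of \eqref{anderson} are known. Anderson [3] applies \eqref{cgb} to $B(t)$, as we do. He then matches the boundary term with the divergent part of the volume, using the Fefferman-Graham expansion [8] of $\rho^2g$ to third order and the Riccati equation. Albin [1] shows by a parity argument on the same expansion that the boundary term has no finite part, in every even dimension; see also [5], [9]. Chang, Qing and Yang [6] use $Q$-curvature and a compactification obtained by solving a Poisson equation on $M$. Graham and Gursky [11] recover \eqref{anderson} from a formula for singular Yamabe metrics. Each of these arguments extracts a constant term from a third order expansion at $\partial M$. The argument below has no such step. Apart from \eqref{cgb}, it uses only the conformal change of curvature and the boundedness of the curvature of $\rho^2g$.

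Two further ideas are close to ours. Mi\v{s}kovi\'c and Olea [16], see also [2], showed by asymptotic expansion that $\beta$ reproduces the counterterms of holographic renormalization. By the Gauss equation, the approximation $\beta\approx 2H-8$ is a form of their observation. For hyperbolic 3-manifolds, Krasnov and Schlenker [14] express the renormalized volume through the volume and the total mean curvature of equidistant domains. The step we add is to treat \eqref{cgb} as the equation \eqref{ode} and to derive the volume expansion from it.

Theorem \ref{main} is proved in \S1. In \S2 we note that the same proof applies to some metrics which are not assumed to be Einstein or conformally compact. The formula for the variation of $V$, a separate result of [3], is not discussed here.

\section{Chern-Gauss-Bonnet as an Equation for the Volume.}

We first recall why special defining functions exist, cf.\ [12, Lemma 5.2], [15, Lemma 5.1]. This is needed to define $V$, and we include it to record the regularity. Use the subscript $0$ for the $C^3$ metric $g_0=x^2g$. The identity $-12=x^2s_0+6x\Delta_0x-12|dx|_0^2$ shows that $|dx|_0=1$ on $\partial M$. For $\rho=e^ux$, the condition $|dr|_g=1$ reads
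$$2\langle dx,du\rangle_0+x|du|_0^2=\frac{1-|dx|_0^2}{x}.$$
The right side is $C^2$ up to $\partial M$, and $\partial M$ is non-characteristic. A first order equation of class $C^2$, with non-characteristic $C^2$ initial data, has a unique local $C^2$ solution [13, Ch.~VI]. Thus $u|_{\partial M}\in C^2$ may be prescribed freely, and the solution may be extended to a $C^2$ function on $\bar M$.

Now fix any special defining function $\rho$. Then $\bar g=\rho^2g$ is a $C^2$ metric on the compact manifold $\bar M$, and so has bounded curvature. For $t$ large, $B(t)$ is the complement of a collar of $\partial M$, so that $\chi(B(t))=\chi(M)$, and
\begin{equation}\label{area}
\vol S(t)=e^{3t}\vol_{\bar g}S(t)=O(e^{3t}).
\end{equation}
Since $|dr|=1$, the second fundamental form of $S(t)$ is the restriction of the Hessian $D^2r$, and $H=\lambda_1+\lambda_2+\lambda_3=\Delta r$. The coarea formula and the divergence theorem then give
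\begin{equation}\label{deriv}
v'(t)=\vol S(t),\qquad v''(t)=\int_{S(t)}H.
\end{equation}

\begin{lemma}\label{lem}
As $t\to\infty$, we have $\beta=2H-8+O(e^{-4t})$ uniformly on $S(t)$.
\end{lemma}

\begin{proof}
Write $\lambda_i=1+\mu_i$ and $K_{jk}=-1+\kappa_i$, where $\{i,j,k\}=\{1,2,3\}$. Since $g$ is Einstein, the $\kappa_i$ are components of $W$. If $N$ is the unit normal, then
$$K_{12}+K_{13}+K_{23}=\tfrac12s-\Ric(N,N)=-3,$$
so that $\sum\kappa_i=0$. Hence
$$\lambda_1\lambda_2\lambda_3=H-2+\sum_{i<j}\mu_i\mu_j+\mu_1\mu_2\mu_3,\qquad
\lambda_1K_{23}+\lambda_2K_{13}+\lambda_3K_{12}=-H+\sum_i\mu_i\kappa_i ,$$
and \eqref{beta} becomes
\begin{equation}\label{exact}
\beta=2H-8+4\sum_{i<j}\mu_i\mu_j+4\mu_1\mu_2\mu_3+2\sum_i\mu_i\kappa_i .
\end{equation}

It remains to see that $\mu_i$ and $\kappa_i$ are $O(\rho^2)$. The Schouten tensor $P=\frac12(\Ric-\frac s6g)$ of $g$ equals $-\frac12g$. By the conformal change formula [4, 1.159], the Schouten tensor of $\bar g=e^{-2r}g$ is, near $\partial M$,
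\begin{equation}\label{schouten}
\bar P=P+D^2r+dr\otimes dr-\tfrac12|dr|^2g=D^2r-(g-dr\otimes dr).
\end{equation}
Thus the $\mu_i$ are the eigenvalues, with respect to $g$, of $\bar P$ restricted to $S(t)$. Now
$$|\bar P|_g=\rho^2|\bar P|_{\bar g},\qquad |W|_g=\rho^2|\bar W|_{\bar g},$$
and both are $O(\rho^2)$, because $\bar g$ has bounded curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|W|^2d\!\vol_g=|\bar W|_{\bar g}^2\,d\!\vol_{\bar g}$, with $|\bar W|_{\bar g}$ bounded. Therefore $W\in L^2$, and the integral of $|W|^2$ over the collar $\{\rho<e^{-t}\}$ is $O(e^{-t})$. Define the number $V$ by \eqref{anderson}; we must prove \eqref{exp} and \eqref{ren}. Formula \eqref{cgb} on $B(t)$ gives
$$6v(t)+\int_{S(t)}\beta=8\pi^2\chi(M)-\int_{B(t)}|W|^2=6V+O(e^{-t}),$$
which implies \eqref{ren}. By Lemma \ref{lem}, \eqref{area} and \eqref{deriv},
$$\int_{S(t)}\beta=2v''-8v'+O(e^{-t}).$$
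Together these give \eqref{ode}. In terms of $w=v-V$,
\begin{equation}\label{factor}
\Bigl(\frac d{dt}-3\Bigr)\Bigl(\frac d{dt}-1\Bigr)w=O(e^{-t}).
\end{equation}

If $k>0$ and $f'-kf=\phi$ with $\phi=O(e^{-t})$, then for some constant $c$,
\begin{equation}\label{solve}
f(t)=ce^{kt}-\int_t^\infty e^{k(t-\tau)}\phi(\tau)\,d\tau=ce^{kt}+O(e^{-t}).
\end{equation}
Taking $k=3$ and $f=w'-w$, we get $w'-w=2v_0e^{3t}+O(e^{-t})$ for some constant $v_0$. Taking next $k=1$ and $f=w-v_0e^{3t}$, we get $w=v_0e^{3t}+v_1e^t+O(e^{-t})$ for some constant $v_1$. This is \eqref{exp}.
\end{proof}

\begin{remark}
The introduction of [3] describes $V$ in terms of an arbitrary defining function, while the proof there, like the definition in [10], uses a special one. Some such restriction is necessary. Replacing $\rho$ near $\partial M$ by $\rho(1+c\rho^3)$ adds $3cv_0$ to the constant term in \eqref{exp}, and $v_0=\frac13\vol_{\bar g}\partial M>0$.
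\end{remark}

\section{Weaker Conditions at Infinity.}

In \S1 the compactification served to estimate the error in \eqref{factor}. Integral bounds are enough for this. For a $C^2$ function $r$ on a Riemannian 4-manifold, put
$$E=D^2r-(g-dr\otimes dr),\qquad T=\Ric+3g .$$

\begin{proposition}\label{prop}
Let $(M,g)$ be a connected, oriented, non-compact Riemannian 4-manifold. Let $r$ be a $C^2$ function with compact sublevel sets $B(t)$, such that $|dr|=1$ outside a compact set. Suppose that $E$ is bounded, that $E,W,T\in L^2$, and that $T\in L^1$. Then
$$\vol B(t)=v_0e^{3t}+v_1e^t+V+o(1)$$
for some constants $v_0,v_1,V$, and
\begin{equation}\label{general}
\frac1{8\pi^2}\int_M\Bigl(|W|^2-\frac12|z|^2+\frac1{24}s^2-6\Bigr)=\chi(M)-\frac3{4\pi^2}V.
\end{equation}
\end{proposition}

\begin{proof}
Since $r$ has no large critical values, $M$ deformation retracts onto $B(t)$ for $t$ large. The integral in \eqref{general} converges absolutely, because $|z|\le|T|$ and $s=\tr T-12$. Define $V$ by \eqref{general}.

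In the notation of Lemma \ref{lem}, we now have $|\mu_i|\le|E|$, $|\kappa_i|\le C(|W|+|T|)$ and $\sum\kappa_i=\frac12\tr T-T(N,N)$. The identity \eqref{exact} holds with $2\sum\kappa_i$ added on the right. As $E$ is bounded, it follows that
$$|\beta-2H+8|\le C(|E|^2+|W|^2+|T|).$$
By the coarea formula, $\int_{S(t)}(\beta-2H+8)$ is an integrable function of $t$ near infinity. So \eqref{cgb} and \eqref{deriv} give \eqref{factor}, with the right side replaced by the sum of an integrable function and a function tending to $0$. For such a sum $\phi$, the integral in \eqref{solve} tends to $0$. The same two applications of \eqref{solve} finish the proof.
\end{proof}

For instance, the hypotheses hold if $r=-\log\rho$ for a special defining function $\rho$, the metric $\rho^2g$ is $C^2$ on $\bar M$, and $|T|_g=O(\rho^{3+\epsilon})$ for some $\epsilon>0$. Indeed, the first equality in \eqref{schouten} then gives $E=\bar P-(P+\frac12g)=O(\rho^2)$. Formula \eqref{general} for metrics which are Einstein to third order at infinity appears in [3, Remark 1.2].

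\end{document}
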